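\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathrm{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The size of spectrahedral descriptions of homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every homogeneous convex cone is the solution set of a linear matrix inequality. We determine for each such cone exactly how large the matrices have to be, both for real symmetric and for Hermitian matrices. No equivariance is assumed. The lower bounds come from systems of convex quadratic inequalities $t_i\geq q_i(y)$, $i=1,\ldots,m$. We show that the smallest size for such a system is $m+\ell$, where $\ell$ is the least number of squares needed for the biquadratic form $\sum_i z_i^2q_i(y)$. In particular, Hurwitz's problem on the composition of sums of squares is a special case of the problem of finding a smallest linear matrix inequality.
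\end{abstract}

\maketitle

\section{Introduction}
A \textit{description of size $r$} of a convex set $C\subseteq\R^d$ is an affine linear map $A\colon\R^d\to\Sym_r(\R)$ such that
\[C=\{p\in\R^d:\ A(p)\succeq0\}.\]
Sets that have a description are called \textit{spectrahedra}. We write $\sigma(C)$ for the smallest size of a description, and $\sigma_\C(C)$ for the smallest size when Hermitian matrices are allowed. Additional variables are not allowed in this paper.

A closed, pointed convex cone with nonempty interior is \textit{homogeneous} if its linear automorphisms act transitively on its interior. These cones, whose structure theory is due to Vinberg \cite{Vin}, include all symmetric cones and many cones of sparse matrices. Their role in optimization is surveyed in \cite{TV}. It has been known since the work of Rothaus \cite{Rot} that they are spectrahedra, see also \cite{Chua,Fay}. The cost of treating them by semidefinite programming depends on the size of the description, which leads to the following problem.

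\begin{Question}\label{q:main}
What are $\sigma(K)$ and $\sigma_\C(K)$ for a given homogeneous cone $K$?
\end{Question}

Several constructions give upper bounds. Chua \cite{Chua} showed that $\sigma(K)\leq\dim K$. Ishi \cite{Ishi} realized every homogeneous cone by block matrices, and Graczyk and Ishi \cite{GI} attached a basic linear matrix inequality to each block row. Yamasaki and Nomura \cite{YN} assembled $K$ from certain subcones, each realized by matrices of minimal size. This leaves open whether the pieces can share rows and columns.

Less is known about lower bounds. The size is at least the degree of a minimal polynomial vanishing on the boundary; for homogeneous cones this degree is studied in \cite{GIL}. Kummer \cite{Kum} introduced the technique of bounding the size by the length of a sum of squares and obtained $\sigma\geq\frac n2$ for the unit ball in $\R^n$. Li and Shu \cite[Thm.~1.1]{LS} proved that $\sigma(C)\geq e+1$ if the extreme points of the polar of a convex body $C$ form a semialgebraic set of dimension $e$. This settles the ball, and it also gives $\sigma(K)$ when $K$ consists of a single piece. For general $K$ these bounds can be as small as a constant times $\sqrt{\sigma(K)}$, see Example \ref{ex:many}.

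In this paper we answer Question \ref{q:main} for all homogeneous cones. In Section \ref{sec:quad} we treat systems of convex quadratic inequalities. We show that a description yields a sum of squares identity without denominators, and that the resulting bound is exact. Here different inequalities can indeed share rows and columns, to an extent governed by Hurwitz's problem. In Section \ref{sec:hom} we deduce that no such sharing is possible for a homogeneous cone, so that the construction of \cite{GI,YN} is optimal over $\R$. In Section \ref{sec:herm} we determine by how much it can be reduced with Hermitian matrices.

\section{Quadratic inequalities}\label{sec:quad}
Let $q=(q_1,\ldots,q_m)$ be a tuple of positive semidefinite quadratic forms on $\R^n$. This section is about the convex set
\[C_q=\{(y,t)\in\R^n\times\R^m:\ t_i\geq q_i(y)\text{ for }i=1,\ldots,m\}.\]

\begin{Thm}\label{thm:quad}
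Let $\ell$ be the smallest number such that $z_1^2q_1(y)+\ldots+z_m^2q_m(y)$ is a sum of $\ell$ squares of real bilinear forms in $y$ and $z$. Then $\sigma(C_q)=m+\ell$.
\end{Thm}

Equivalently, $\ell$ is the smallest number of rows of a matrix $B(y)$ of real linear forms with
\begin{equation}\label{eq:gram}
B(y)^\T B(y)=\diag(q_1(y),\ldots,q_m(y)).
\end{equation}
We record two extreme cases. Hurwitz's problem asks for the least number $m*n$ of squares of real bilinear forms whose sum is $(z_1^2+\ldots+z_m^2)(y_1^2+\ldots+y_n^2)$, see \cite{Sha}.

\begin{Cor}\label{cor:hurwitz}
If $q_1=\ldots=q_m=\|y\|^2$, then $\sigma(C_q)=m+(m*n)$.
\end{Cor}

\begin{Cor}\label{cor:disjoint}
If $y=(u_1,\ldots,u_m)$ with $u_i\in\R^{p_i}$ and $q_i(y)=\|u_i\|^2$, then $\sigma(C_q)=\sum_i(1+p_i)$.
\end{Cor}

\begin{proof}
Clearly $\ell\leq\sum_ip_i$. Let $b_i(y)$ be the columns of a matrix satisfying \eqref{eq:gram}. Since $\|b_i(y)\|=\|u_i\|$, the column $b_i$ is an injective linear function of $u_i$ alone. For $i\neq j$ we have $b_i(u_i)^\T b_j(u_j)=0$ for all $u_i$ and $u_j$. So the images of the $b_i$ are pairwise orthogonal, and $\ell\geq\sum_ip_i$.
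\end{proof}

We prepare the proof of Theorem \ref{thm:quad} with three statements about a description
\[A(y,t)=A_0+L(y)+t_1E_1+\ldots+t_mE_m\]
of $C_q$, where $L$ is linear. They hold for real symmetric and for Hermitian matrices alike. We call $A$ \textit{centered} if $\rk A(y,q(y))\leq\rk A_0$ for all $y\in\R^n$.

\begin{Lemma}\label{lem:center}
If $C_q$ has a description of size $r$, then it has a centered one of size $r$.
\end{Lemma}

\begin{proof}
Choose $w\in\R^n$ such that $\rk A(w,q(w))$ is maximal, and let $q(w,y)$ denote the tuple of symmetric bilinear forms associated with $q$. The affine bijection
\[(y,t)\mapsto(y+w,\ t+2q(w,y)+q(w))\]
preserves $t-q(y)$. Hence it maps $C_q$ onto itself and $(y,q(y))$ to $(y+w,q(y+w))$. Its composition with $A$ is a centered description.
\end{proof}

\begin{Lemma}\label{lem:vectors}
There are $v_1,\ldots,v_m\in\ker A_0$ such that $v_i^*E_jv_k$ is one for $i=j=k$ and zero otherwise. In particular, these vectors are linearly independent.
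\end{Lemma}

\begin{proof}
Since $(0,t)\in C_q$ for all $t\geq0$, the matrices $A_0,E_1,\ldots,E_m$ are positive semidefinite. Let $M_i=A_0+\sum_{j\neq i}E_j$. If $\ker M_i$ were contained in $\ker E_i$, then $M_i-\varepsilon E_i\succeq0$ for small $\varepsilon>0$, and $C_q$ would contain a point with $t_i<0$. So there is $v_i\in\ker M_i$ with $v_i^*E_iv_i=1$. As the summands of $M_i$ are positive semidefinite, we have $A_0v_i=0$ and $E_jv_i=0$ for $j\neq i$.
\end{proof}

\begin{Prop}\label{prop:schur}
Let $A$ be centered and assume that $A_0=\diag(D,0)$ with $D$ positive definite of size $s$. With respect to this decomposition let $B(y)$ be the upper right block of $L(y)$, and let $F_i$ be the lower right block of $E_i$. Then
\[B(y)^*D^{-1}B(y)=q_1(y)F_1+\ldots+q_m(y)F_m\qquad\text{for all }y\in\R^n.\]
\end{Prop}

\begin{proof}
Let $L'(y)$ be the lower right block of $L(y)$. For fixed $y$ we have
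\[A(\varepsilon y,q(\varepsilon y))=
\begin{pmatrix}
D+O(\varepsilon)&\varepsilon B(y)+O(\varepsilon^2)\\
\varepsilon B(y)^*+O(\varepsilon^2)&\varepsilon L'(y)+\varepsilon^2\sum_iq_i(y)F_i
\end{pmatrix}.\]
For small $\varepsilon$ the upper left block is invertible. The whole matrix has rank at most $s$, so the Schur complement of this block is zero:
\[\varepsilon L'(y)+\varepsilon^2\Bigl(\sum_iq_i(y)F_i-B(y)^*D^{-1}B(y)\Bigr)+O(\varepsilon^3)=0.\]
The coefficient of $\varepsilon^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
If $B(y)$ has $\ell$ rows and satisfies \eqref{eq:gram}, then taking the Schur complement shows that
\[\begin{pmatrix}I_\ell&B(y)\\B(y)^\T&\diag(t_1,\ldots,t_m)\end{pmatrix}\]
is a description of $C_q$.

Conversely, let $A$ be a description of size $r$. By Lemma \ref{lem:center} and after a congruence we may assume that $A$ is centered and $A_0=\diag(I_s,0)$. We identify $\ker A_0$ with $\R^{r-s}$. Lemma \ref{lem:vectors} shows that $r-s\geq m$. Evaluating the identity of Proposition \ref{prop:schur} at $z_1v_1+\ldots+z_mv_m$ gives
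\[\|B(y)(z_1v_1+\ldots+z_mv_m)\|^2=z_1^2q_1(y)+\ldots+z_m^2q_m(y).\]
The left side is a sum of $s$ squares of bilinear forms. Thus $s\geq\ell$ and $r\geq m+\ell$.
\end{proof}

\begin{Example}
Consider the nine inequalities $t_i\geq\|y\|^2$ with $y\in\R^{16}$. Each of them alone needs size $17$, so the block diagonal description has size $153$. By the Hurwitz--Radon theorem \cite{Sha} we have $9*16=16$, and the smallest size for the whole system is $25$. Therefore a direct sum of smallest descriptions, one for each component of the boundary, can be far from optimal.
\end{Example}

\section{Homogeneous cones}\label{sec:hom}
We use the following normal form. Let $n_1,\ldots,n_\rho$ be positive integers. For $k<l$ let $V_{lk}$ be a linear space of real $n_l\times n_k$ matrices such that
\begin{enumerate}
\item[(V1)] $PQ\in V_{lj}$ for $P\in V_{lk}$, $Q\in V_{kj}$ and $j<k<l$,
\item[(V2)] $PQ^\T\in V_{lk}$ for $P\in V_{lj}$, $Q\in V_{kj}$ and $j<k<l$,
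\item[(V3)] $PP^\T$ is a scalar matrix for $P\in V_{lk}$ and $k<l$.
\end{enumerate}
Let $Z$ be the space of symmetric block matrices $X=(X_{lk})$ with scalar diagonal blocks and $X_{lk}\in V_{lk}$ for $k<l$. By a theorem of Ishi (\cite{Ishi}, see also \cite[Section 3.2]{GI}), the cone
\[K=\{X\in Z:\ X\succeq0\}\]
is homogeneous, and every homogeneous cone is linearly isomorphic to one of this form. We call an index $k$ \textit{maximal} if $V_{lk}=0$ for all $l>k$, and we put $p_k=\sum_{j<k}\dim V_{kj}$.

\begin{Thm}\label{thm:hom}
For every homogeneous cone $K$ in this normal form we have
\[\sigma(K)=\sum_{k\text{ maximal}}(1+p_k).\]
\end{Thm}

Since $\dim K$ is the sum of $1+p_k$ over all indices, we obtain:

\begin{Cor}
The bound $\sigma(K)\leq\dim K$ is attained only if $K$ is isomorphic to an orthant.
\end{Cor}

The upper bound in Theorem \ref{thm:hom} is, up to notation, the construction of \cite{GI,YN}. We derive it in the next two lemmas because we need its exact shape. For a set $S$ of indices and $k\notin S$ let $W_k(S)$ be the space of block rows $u=(u_j)_{j\in S}$ with $u_j\in V_{kj}$ for $j<k$ and $u_j=0$ for $j>k$.

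\begin{Lemma}\label{lem:rows}
Assume that $V_{lk}=0$ for all $l\in S$ with $l>k$. Let $x$ be the principal block submatrix of some $X\in Z$ with index set $S$, and let $u\in W_k(S)$. Then $ux\in W_k(S)$. If $x$ is invertible, then $ux^{-1}\in W_k(S)$ and $ux^{-1}u^\T$ is a scalar matrix.
\end{Lemma}

\begin{proof}
The $i$-th block of $ux$ is the sum of the products $u_jX_{ji}$ over $j\in S$ with $j<k$. Such a product lies in $V_{ki}$ if $i=j$, if $i<j$ by (V1), and if $j<i<k$ by (V2). For $i>k$ its transpose $X_{ij}u_j^\T$ lies in $V_{ik}=0$ by (V2). This proves the first claim.

If $x$ is invertible, then $u\mapsto ux$ is an injective endomorphism of $W_k(S)$, so $u'=ux^{-1}$ lies in $W_k(S)$. Polarizing (V3) shows that $u'u^\T+uu'^\T=2ux^{-1}u^\T$ is scalar.
\end{proof}

From now on let $S$ be the set of indices that are not maximal, and let $U$ be the space of the corresponding submatrices $x$. For maximal $k$ the space $W_k=W_k(S)$ has dimension $p_k$. We equip it with the inner product $\langle u,u'\rangle=\tr(uu'^\T)/n_k$. By Lemma \ref{lem:rows},
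\[\varphi_k(x)u=ux\]
defines a self-adjoint operator $\varphi_k(x)$ on $W_k$. It depends linearly on $x$, and $\varphi_k(I)$ is the identity. A matrix $X\in Z$ is given by $x\in U$ together with a row $u_k\in W_k$ and a diagonal block $t_kI$ for every maximal $k$. We identify $W_k$ with $\R^{p_k}$ by an orthonormal basis.

\begin{Lemma}\label{lem:border}
In these coordinates $K$ is defined by the inequalities
\begin{equation}\label{eq:border}
\begin{pmatrix}\varphi_k(x)&u_k\\u_k^\T&t_k\end{pmatrix}\succeq0,
\end{equation}
where $k$ runs through the maximal indices.
\end{Lemma}

\begin{proof}
By taking closures, it is enough to show that $X\succ0$ if and only if all matrices in \eqref{eq:border} are positive definite. In this proof we regard the $u_k$ as block rows.

Assume first that $x\succ0$. Then all $\varphi_k(x)$ are positive definite. For maximal indices $l<k$ we have $u_kx^{-1}\in W_k$, hence $u_kx^{-1}u_l^\T\in V_{kl}=0$ by (V2). Together with Lemma \ref{lem:rows} this shows that the Schur complement of $x$ in $X$ is block diagonal with blocks
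\[\bigl(t_k-\langle\varphi_k(x)^{-1}u_k,u_k\rangle\bigr)I.\]
This proves the equivalence when $x\succ0$.

Now assume that $x$ is not positive definite. We have to find a maximal $k$ for which $\varphi_k(x)$ is not positive definite. Let $j\in S$ be the first index for which the leading block submatrix of $x$ ending at $j$ is not positive definite, and write this submatrix as
\[\begin{pmatrix}x'&a^\T\\a&\lambda I\end{pmatrix},\qquad x'\succ0.\]
Consider the block row $R=(-ax'^{-1},I,0)$. By Lemma \ref{lem:rows}, applied to $j$ and $\{i\in S:i<j\}$, its blocks with index $i<j$ lie in $V_{ji}$, and $RxR^\T=\lambda I-ax'^{-1}a^\T$ is a scalar matrix $cI$. By the choice of $j$ we have $c\leq0$.

By (V3) a product of nonzero matrices as in (V1) is nonzero. Since $j$ is not maximal, there are thus a maximal index $k>j$ and a nonzero $P\in V_{kj}$. Then $u=PR$ is a nonzero element of $W_k$, and $\langle\varphi_k(x)u,u\rangle=c\tr(PP^\T)/n_k\leq0$.
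\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The direct sum of the matrices \eqref{eq:border} has the claimed size. On the other hand, every description of $K$ restricts to a description of the affine slice $x=I$. This slice is defined by $t_k\geq\|u_k\|^2$ for all maximal $k$, so Corollary \ref{cor:disjoint} gives the lower bound.
\end{proof}

The same proof applies to every cone of the form \eqref{eq:border}, provided that the $\varphi_k$ are linear and take the value $I$ at a common point. For $w=(w_k)_k$ with $w_k\in\R^{p_k}$ such a cone has the linear automorphism
\begin{equation}\label{eq:tau}
\tau_w\colon(x,u_k,t_k)\mapsto\bigl(x,\ u_k+\varphi_k(x)w_k,\ t_k+2w_k^\T u_k+w_k^\T\varphi_k(x)w_k\bigr),
\end{equation}
which acts on each matrix \eqref{eq:border} by a congruence. Note that $\tau_w\tau_{w'}=\tau_{w+w'}$.

\begin{Example}\label{ex:many}
Let $x\in\Sym_a(\R)$, let $u_1,\ldots,u_m$ be real $a\times b$ matrices, and let $K$ be the closure of the set defined by
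\[x\succ0,\qquad t_k>\tr(u_k^\T x^{-1}u_k)\quad(k=1,\ldots,m).\]
This cone has the form \eqref{eq:border} with $\varphi_k(x)=x\otimes I_b$. It is homogeneous, as one sees from the maps $\tau_w$, the maps $(x,u_k)\mapsto(gxg^\T,gu_k)$ and the scalings $(u_k,t_k)\mapsto(c_ku_k,c_k^2t_k)$. For $a=b=1$ and $m=2$ it is Vinberg's cone. We get
\[\sigma(K)=m(ab+1).\]
The degree bound is $m(a+1)$, and the bound of \cite{LS} is $ab+1$. For $a=1$ and $b=m$ these are $2m$ and $m+1$, while the true value is $m^2+m$.
\end{Example}

\section{Hermitian matrices}\label{sec:herm}
Let $U$ be a finite dimensional real vector space, let $e\in U$, and let $\varphi_k\colon U\to\Sym_{p_k}(\R)$, $k=1,\ldots,m$, be linear maps with $\varphi_k(e)=I$. Let $K$ be the cone defined by \eqref{eq:border}. By Lemma \ref{lem:border} this covers all homogeneous cones.

\begin{Thm}\label{thm:herm}
Let $\mu_k$ be the largest rank of a real skew-symmetric matrix that commutes with $\varphi_k(x)$ for all $x\in U$. Then
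\[\sigma_\C(K)=\sum_{k=1}^m\Bigl(1+p_k-\frac{\mu_k}{2}\Bigr).\]
\end{Thm}

The skew-symmetric matrices enter through the following lemma, in which $\re$ denotes the entrywise real part.

\begin{Lemma}\label{lem:commute}
Let $\Delta$ be a Hermitian $s\times s$ matrix, let $\Phi\in\Sym_p(\R)$ and let $G$ be a complex $s\times p$ matrix. If $\re(G^*\Delta^jG)=\Phi^j$ for $j=0,1,2$, then $G^*G$ commutes with $\Phi$.
\end{Lemma}

\begin{proof}
For real symmetric $\Psi$ and Hermitian $H$ we have $\tr(\Psi H)=\tr(\Psi\re H)$. So the squared Frobenius norm of $\Delta G-G\Phi$ is
\[\tr(G^*\Delta^2G)-2\tr(\Phi\,G^*\Delta G)+\tr(\Phi^2G^*G)=(1-2+1)\tr(\Phi^2)=0.\]
Hence $G^*G\Phi=G^*\Delta G$. This matrix is Hermitian, so it also equals $\Phi G^*G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
For the upper bound we shrink each block of \eqref{eq:border} separately and omit the index $k$. Let $J$ be skew-symmetric of rank $\mu$ and commute with all $\varphi(x)$. Multiplying $J$ by a suitable real polynomial in $J^\T J$, we may assume that its eigenvalues lie in $\{0,i,-i\}$. Then $P=(I+iJ)^{1/2}$ commutes with all $\varphi(x)$, and its image $H\subseteq\C^p$ has dimension $p-\frac\mu2$. Consider the Hermitian operator
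\begin{equation}\label{eq:small}
\begin{pmatrix}\varphi(x)|_H&Pu\\(Pu)^*&t\end{pmatrix}
\end{equation}
on $H\oplus\C$. Since $H+\overline H=\C^p$ and $\varphi(x)$ is real, every eigenvalue of $\varphi(x)$ occurs on $H$. If $\varphi(x)\succ0$, then $\varphi(x)^{-1}J$ is skew-symmetric, and therefore
\[(Pu)^*\varphi(x)^{-1}Pu=u^\T\varphi(x)^{-1}(I+iJ)u=u^\T\varphi(x)^{-1}u.\]
Thus \eqref{eq:small} and the block in \eqref{eq:border} are positive definite on the same nonempty set, and so they define the same cone.

For the lower bound let $A$ be a Hermitian description of $K$ of size $r$. The linear part of $A$ describes the recession cone of $K$, which is $K$. So we may assume that $A$ is linear. Let $\Omega$ be the open set of all $x\in U$ with $\varphi_k(x)\succ0$ for all $k$. For $x\in\Omega$ the map $A(x,\cdot,\cdot)$ is a description of $C_{q^x}$, where
\[q^x_k(u)=u_k^\T\varphi_k(x)^{-1}u_k.\]

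We first center all these descriptions at once. The points $(x,u,q^x(u))$ are exactly the points $\tau_w(x,0,0)$ from \eqref{eq:tau}. For fixed $w$ the matrix $M(x)=A(\tau_w(x,0,0))$ is linear in $x$ and positive semidefinite on $\Omega$. If the nonnegative linear function $v^*M(x)v$ vanishes at one point of the open set $\Omega$, then it vanishes identically. So $\ker M(x)$ does not depend on $x\in\Omega$. Choose $w$ such that the rank of $M(e)$ is maximal, and replace $A$ by $A\circ\tau_w$. Then $A(x,\cdot,\cdot)$ is centered for every $x\in\Omega$. After a congruence we have
\[A(x,0,0)=\diag(D(x),0),\]
where $D$ is linear, positive definite on $\Omega$, and $D(e)=I_s$.

Let $v_1,\ldots,v_m\in\C^{r-s}$ be the vectors given by Lemma \ref{lem:vectors} for $x=e$. In particular $r\geq s+m$. The blocks $B(u)$ and $F_k$ of Proposition \ref{prop:schur} do not depend on $x$, and we obtain
\begin{equation}\label{eq:key}
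(B(u)v_k)^*D(x)^{-1}B(u)v_l=\delta_{kl}\,u_k^\T\varphi_k(x)^{-1}u_k\qquad(x\in\Omega).
\end{equation}
The case $k=l$ shows that $B(u)v_k$ vanishes when $u_k=0$. Hence $B(u)v_k=G_ku_k$ for a complex $s\times p_k$ matrix $G_k$. The case $k\neq l$ with $x=e$ then gives $G_k^*G_l=0$. It follows that
\[r\geq m+s\geq\sum_{k=1}^m(1+\rk G_k).\]

It remains to bound $\rk G_k$. By \eqref{eq:key} we have $\re(G_k^*D(x)^{-1}G_k)=\varphi_k(x)^{-1}$ on $\Omega$. Substituting $x=e-\varepsilon\xi$ and expanding in $\varepsilon$ gives
\[\re(G_k^*D(\xi)^jG_k)=\varphi_k(\xi)^j\qquad(\xi\in U,\ j\geq0).\]
So $G_k^*G_k=I+iJ$ with $J$ real and skew-symmetric, and by Lemma \ref{lem:commute} the matrix $J$ commutes with all $\varphi_k(\xi)$. The kernel of $G_k$ is the eigenspace of $J$ for the eigenvalue $i$. As $J$ is real, this space has dimension at most $\frac12\rk J\leq\frac{\mu_k}2$. Thus $\rk G_k\geq p_k-\frac{\mu_k}2$.
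\end{proof}

\begin{Example}
For the cone of Example \ref{ex:many} the matrices commuting with all $x\otimes I_b$ are those of the form $I_a\otimes Y$. Hence $\mu_k=2a\lfloor b/2\rfloor$ and $\sigma_\C(K)=m(1+a\lceil b/2\rceil)$. In particular, the Lorentz cone in $\R^{b+2}$ has $\sigma_\C=1+\lceil b/2\rceil$.

The remaining irreducible symmetric cones consist of the positive semidefinite Hermitian $n\times n$ matrices over $\mathbb F=\R,\C,\mathbb H$, or over $\mathbb F=\mathbb O$ with $n=3$, see \cite{FK}. Splitting off the last row and column gives \eqref{eq:border} with $m=1$, $u\in\mathbb F^{n-1}$ and $\varphi(x)u=xu$. For $\C$ and $\mathbb H$, right multiplication by $i$ shows that $\mu=p$. For $\R$ and $\mathbb O$ the $\varphi(x)$ generate the full matrix algebra, so $\mu=0$. (In the octonionic case the traceless $x$ give the irreducible Clifford representation of $\R^9$ on $\R^{16}$.) The smallest sizes are therefore as follows.
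\[
\begin{array}{c|cccc}
\mathbb F&\R&\C&\mathbb H&\mathbb O\\\hline
\sigma&n&2n-1&4n-3&17\\
\sigma_\C&n&n&2n-1&17
\end{array}
\]
\end{Example}

\end{document}
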